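# The phase diagram of the mean-field FitzHugh–Nagumo equation with slow recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of every solution of the kinetic FitzHugh–Nagumo equation, for arbitrary coupling and noise, when the recovery variable is slow and the parameters lie off an explicit transition set. An effective nullcline, given by a one-dimensional Gibbs average, determines all stationary states and their stability. If one of them is stable, every solution converges to a stationary state. Otherwise there is exactly one periodic orbit, and it attracts every solution that does not converge to an unstable stationary state. The result is uniform as the coupling tends to infinity.

## 1. Introduction

A large network of noisy, electrically coupled FitzHugh–Nagumo neurons is described by

$$
\begin{aligned}
dv_t&=\big(v_t-v_t^3-w_t+K(V(t)-v_t)\big)\,dt+\sqrt2\,\sigma\,dB_t,\\
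dw_t&=\delta\,(av_t-bw_t+c)\,dt,\qquad V(t)=\mathbb E v_t,\quad W(t)=\mathbb Ew_t .
\end{aligned}\tag{1.1}
$$

Here $a,b,\sigma,\delta>0$, $K\ge0$ and $c\in\mathbb R$. The other usual cubics reduce to $v-v^3$ by affine changes of $v,w,t$. A *solution* is the law $\mu_t$ of $(v_t,w_t)$, which solves the kinetic FitzHugh–Nagumo equation. We write $d_p$ for the Wasserstein distance of order $p$, and work in the space $(\mathcal P_4,d_4)$ of laws with a finite fourth moment.

### 1.1 Previous results

* Mischler, Quiñinao and Touboul [MQT] proved uniqueness and exponential stability of the stationary state for small $K$. They observed numerically that increasing $K$ produces first periodic solutions and then bistability, and left these regimes open.
* As $K\to\infty$, the voltage concentrates with a Gaussian profile around a solution of the FitzHugh–Nagumo ODE [QT, BF, B, BB]. Blaustein [B] proved strong convergence with rates. These estimates degrade with time. Quiñinao and Touboul [QT] list the long-time behaviour, the coexistence of stationary states and the existence of periodic solutions as open.
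* Luçon and Poquet [LP1] constructed a locally stable periodic solution in a regime that, in our units, is $K\to\infty$ with $\sigma^2/K$ fixed. They do not need $\delta$ small. For noise and coupling in both variables see [LP2, LP3].
* At intermediate coupling, oscillations have been found numerically or by moment closure [ABR, ZSSN, TPVE]. There the voltage law can be far from Gaussian [TPVE].

To my knowledge, all rigorous descriptions of the long-time dynamics of (1.1) are perturbative in $K$, and none is global beyond weak coupling. We allow any $K$ and $\sigma$, and assume instead that $\delta$ is small, the time-scale separation on which the model is built.

### 1.2 The effective nullcline

Let $U(v)=v^4/4+(K-1)v^2/2$. Let $m(h)$ be the mean of the probability measure proportional to $e^{(hv-U(v))/\sigma^2}dv$. Then $m$ is an increasing diffeomorphism of $\mathbb R$. Denote its inverse by $h(z)$, and let $\pi_z$ be the measure of this family with mean $z$. Define

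$$
f(z)=\int(v-v^3)\,d\pi_z=Kz-h(z),\qquad g(z)=az-bf(z)+c .
$$

The second expression for $f$ comes from an integration by parts. Put $p_z=(z,f(z))$, and let $Q_z$ be the law of $(v,f(z))$ with $v\sim\pi_z$.

To include large coupling, set $D=\sigma^2/(1+K)$ and let $\vartheta=(K,D)$ range over

$$
\Pi=\big([0,\infty)\times(0,\infty)\big)\cup\big(\{\infty\}\times[0,\infty)\big).
$$

For $K=\infty$, take $\pi_z$ Gaussian with mean $z$ and variance $D$, so that $f(z)=(1-3D)z-z^3$. The point $(\infty,0)$ is the regime of [QT] and of the spatially homogeneous case of [B]. The points $(\infty,D)$ with $D>0$ are the regime of [LP1].

Call $\vartheta$ *nondegenerate* if $f'\neq0$ and $g'\ne0$ at every zero of $g$. Call a zero *stable* if $f'<0$ there, and *unstable* if $f'>0$.

By Lemma 3 below, $f$ is odd, $f'\le 1$, and $f'$ decreases strictly to $-\infty$ on $[0,\infty)$. Hence $g$ has between one and three zeros, and exactly one if $a>b$. For given $a,b,\vartheta$, degeneracy occurs for at most four values of $c$.

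Let $\vartheta$ be nondegenerate. If $f'(0)\le0$, there is one zero and it is stable. If $f'(0)>0$, let $z_f$ be the positive critical point of $f$, and put $w_f=f(z_f)$ and $c_{\rm crit}=az_f-bw_f$. There are then three cases.

| Case | Condition | Stable zeros |
|---|---|---|
| oscillatory | $\lvert c\rvert<c_{\rm crit}$ | none |
| monostable | $\lvert c\rvert>\lvert c_{\rm crit}\rvert$ | one |
| bistable | $\lvert c\rvert<-c_{\rm crit}$ | two |

In the oscillatory case, the *singular cycle* $z(\tau)$ solves $\frac d{d\tau}f(z)=g(z)$ on $\{|z|>z_f\}$. On reaching $\pm z_f$ it jumps to the other point with the same value of $f$. Let $\mathcal T$ be its period.

### 1.3 Results

**Theorem 1.** *Fix $a,b,c$ and a nondegenerate $\vartheta_*\in\Pi$, and let $f,g,Q_z$ correspond to $\vartheta_*$. The following holds for all small $\delta$ and all $K<\infty$, $\sigma>0$ with $\vartheta$ in a fixed neighbourhood of $\vartheta_*$.*

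**(a)** *There is one stationary solution $\mu^z$ for each zero $z$ of $g$, and there are no others. It is asymptotically stable if $z$ is stable, and Lyapunov unstable otherwise.*

**(b)** *If $g$ has a stable zero, every solution converges exponentially to a stationary solution.*

**(c)** *If $g$ has no stable zero, there is exactly one nonconstant periodic solution $\mu^{\rm per}$ up to time shift. It is orbitally asymptotically stable. Every solution converges exponentially either to a time shift of $\mu^{\rm per}$ or to a stationary solution.*

**(d)** *Suppose that $g$ has exactly one unstable zero $z$. The set $\Sigma$ of initial laws attracted to $\mu^z$ is closed and nowhere dense. Every segment $\{(1-\epsilon)\nu_0+\epsilon\nu_1:0\le\epsilon\le1\}$ either lies in $\Sigma$ or meets it in finitely many points.*

**(e)** *As $(\delta,\vartheta)\to(0,\vartheta_*)$, we have $\mu^z\to Q_z$. In case (c) the period is $(\mathcal T+o(1))/\delta$, and with a suitable time origin $\mu^{\rm per}_{\tau/\delta}\to Q_{z(\tau)}$ for every $\tau$ that is not a jump time.*

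By compactness, one smallness condition on $\delta$ serves for any compact nondegenerate subset of $\Pi$. Such a set may contain all large $K$.

For fixed $\sigma$, let $K_c(\sigma)$ be the unique $K$ with $\int v^4d\pi_0=\int v^2d\pi_0$. This is the critical coupling of Dawson's double-well model [Da].

**Corollary 2.** *The following statements hold for all sufficiently small $\delta$.*

1. *(Sharp onset.) Fix $a>b$, $c=0$ and $\sigma,\epsilon>0$. For $K\le K_c-\epsilon$, one stationary state attracts all solutions. For every $K\ge K_c+\epsilon$, one periodic orbit attracts an open dense set of initial laws. Moreover $K_c(\sigma)\to0$ as $\sigma\to0$.*
2. *(The scenario of [MQT].) Fix $a<2b/3$, $c=0$ and $\sigma>0$. For small $K$ there is a globally attracting stationary state. On an interval above $K_c$, one periodic orbit attracts an open dense set. For all large $K$ there are exactly three stationary states, two of them stable.*
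3. *(Noise-induced oscillation, as in [TPVE].) Fix $a>b$ and $(a-2b/3)/\sqrt3<|c|<a$, so that an isolated noiseless neuron has a unique, stable rest state. There is $\sigma>0$ such that one periodic orbit attracts an open dense set for $K$ in some interval, while one stationary state attracts all solutions for small $K$ and for all large $K$.*

The theorem does not cover the transition windows, where canards are expected, nor $\delta$ of order one. The threshold on $\delta$ is not explicit.

The proof reduces the difference of two solutions to a scalar Volterra equation whose leading kernel is positive. Positivity lets us pass the folds of $f$ by trapping one solution between two time shifts of another, in the spirit of the sliding method [BN]. No centre manifold or normal form is needed. The idea that feedback can make a mean-field double-well system oscillate appears, for a different model, in [CDF].

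## 2. The function $f$, and conventions

**Lemma 3.** *The map $(\vartheta,z)\mapsto(\pi_z,f(z),f'(z))$ is continuous on $\Pi\times\mathbb R$. The function $f$ is odd, $f'\le1$, and $f'$ decreases strictly to $-\infty$ on $[0,\infty)$.*

*Proof.* For $K<\infty$, let $m_k$ be the centred moments of $\pi_z$. Then

$$
f'(z)=K-\frac1{m'(h(z))}=1-\frac{\operatorname{Cov}(v^3,v)}{m_2}=1-3z^2-\frac{3zm_3+m_4}{m_2}.
$$

The covariance is nonnegative, so $f'\le1$. The GHS inequality [EMN] states that $m$ is concave on $[0,\infty)$ when $U$ is even and $U'$ is convex on $[0,\infty)$. Since $m$ is analytic and $m(h)\sim h^{1/3}$, its derivative decreases strictly to $0$ there. This gives the shape of $f$.

Continuity needs proof only as $K\to\infty$. The mode $v_0$ of $\pi_z$ satisfies $(K-1)\int(v-v_0)^2d\pi_z\le\sigma^2$, so it stays bounded. The density of $\xi=\sqrt K(v-v_0)/\sigma$ is proportional to $\exp(-\xi^2/2+O((\xi^2+\xi^4)/K))$, and by convexity this function is at most $e^{-\xi^2/4}$. Thus $\xi$ converges to a standard Gaussian with all moments, which suffices. ∎

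*Proof of Corollary 2 from Theorem 1.* We have $f'(0)=1-\int v^4d\pi_0/\int v^2d\pi_0$. The ratio is the mean of $v^2$ under the normalised measure $v^2\pi_0$, so it decreases strictly in $K$. Hence $f'(0)$ increases from a negative value at $K=0$ to $1$ at $K=\infty$, and $K_c$ is well defined.

If $c=0$ and $f'(0)<a/b$, then $0$ is the only zero of $g$. If $a<2b/3$ and $\vartheta=(\infty,0)$, the zeros $\pm\sqrt{1-a/b}$ are stable. This gives 1 and 2, apart from the limit of $K_c$.

Fix $0<K<2/3$ and let $\sigma\to0$. By Laplace's method, $f(z)\to\min(Kz,z-z^3)$ for $z\ge0$. By concavity, $f'(0)>0$ for small $\sigma$, so $K_c\to0$. Concavity also gives $c_{\rm crit}\to\sqrt{1-K}\,(a-bK)$, which exceeds $|c|$ for small $K$ when $|c|<a$. At $(\infty,0)$ we have $c_{\rm crit}=(a-2b/3)/\sqrt3$. This gives 3. ∎

**Conventions.** From now on, all statements are meant for $(\delta,\vartheta)$ close enough to $(0,\vartheta_*)$, and $o(1)$ refers to this limit. The symbols $f,g,p_z,Q_z$ belong to $\vartheta_*=(K_*,D_*)$, while $f_\vartheta,g_\vartheta,m,h,\pi_z$ belong to the actual parameter. Constants $C,c_i,\lambda,\kappa,\gamma$ do not depend on $(\delta,\vartheta)$. Constants $C'$ may.

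Put $\Lambda=1+K$, so that $\sigma^2\le C\Lambda$. If $K_*<\infty$, then $\Lambda$ and $1/\sigma$ are bounded. If $K_*=\infty$, we assume $K\ge3$.

## 3. The linear diffusion

Replace $V$ in (1.1) by an arbitrary continuous *input*, and let $P_{s,t}$ be the propagator of the resulting diffusion $X=(v,w)$. Its drift is polynomial and one-sided Lipschitz, uniformly in $K$. We use the standard consequences: the flow is smooth in the initial point, the backward Kolmogorov equation holds, and a fixed point on the input solves (1.1) and gives a continuous semiflow on $\mathcal P_4$.

### 3.1 Contraction

First consider the scalar diffusion with a deterministic field $\bar h$,

$$
d\bar v=(\bar v-\bar v^3-K\bar v+\bar h(t))\,dt+\sqrt2\sigma\,dB .
$$

Its propagator satisfies, uniformly in $\bar h$,

$$
\operatorname{Lip}(\bar P_{s,t}\varphi)\le Ce^{-\lambda\Lambda(t-s)}\operatorname{Lip}\varphi. \tag{3.1}
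$$

For $K\ge3$ this follows by synchronous coupling. For $K_*<\infty$ use reflection coupling, as in [Eb]. The distance $\xi$ between the two copies has drift at most $\xi-\xi^3/4$. Take $\psi(0)=0$ and $\psi'(\xi)=1+2e^{(3-\xi)/(2\sigma^2)}$. Then $4\sigma^2\psi''+(\xi-\xi^3/4)\psi'\le-\xi/3$, and $\psi(\xi)$ is comparable to $\xi$. This proves (3.1).

Itô's formula for $r\mapsto\bar P_{r,t}\varphi(v_r)$ now gives, for the laws of $v$ and $\bar v$,

$$
d_1(v_t,\bar v_t)\le Ce^{-\lambda(t-s)}d_1(v_s,\bar v_s)+C\int_s^te^{-\lambda\Lambda(t-r)}\,\mathbb E|KV-w-\bar h|(r)\,dr. \tag{3.2}
$$

A tangent vector $(x,y)$ to the flow of $X$ solves

$$
x'=(1-K-3v^2)x-y,\qquad y'=\delta(ax-by).
$$

With $Z(t,s)=\exp\int_s^t(1-K-3v_r^2)\,dr\le e^{(1-K)(t-s)}$, we have

$$
x_t=Z(t,s)x_s-\int_s^tZ(t,r)y_r\,dr. \tag{3.3}
$$

Below, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\lambda$ is decreased when necessary.

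**Lemma 4.** *There is $p>1$ such that $\|Z(t,s)\|_p\le Ce^{-\lambda\Lambda(t-s)}$ for every input and every starting point at time $s$.*

*Proof.* This is clear for $K\ge3$, so let $K_*<\infty$ and $s=0$. For the scalar diffusion, the analogous quantity $\bar Z$ is the derivative of the flow. By (3.1) we can fix $T$ with $\mathbb E\bar Z(T,0)\le1/8$ for all fields and starting points.

Let $(v^\circ,w^\circ)$ be the noiseless trajectory with the same input and starting point as $X$. The one-sided Lipschitz bound gives $\|v-v^\circ\|_2\le C_T$ on $[0,T]$, and hence $\|w-w^\circ\|_2\le C_T\delta$. Take $\bar h=KV-w^\circ$, with the same noise and the same initial voltage. Then $\|v-\bar v\|_2\le C_T\delta$.

Now $Z(T,0)=e^{(1-K)T}\exp(-3\|v\|^2_{L^2(0,T)})$ is a globally Lipschitz function of the path. Therefore $\mathbb EZ(T,0)\le1/4$. Since $Z(T,0)\le e^T$, we get $\mathbb EZ(T,0)^p\le1/2$ for $p$ near $1$. Iterate with the Markov property. ∎

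**Lemma 5.** *There is $\kappa\in(0,b/2)$ such that, for every input and all deterministic data at time $s$, with $J=|y_s|+\delta|x_s|/\Lambda$,*

$$
\|y_t\|_p+\Lambda\,\|x_t-Z(t,s)x_s\|_p\le CJe^{-2\kappa\delta(t-s)} .
$$

*Proof.* Take $s=0$ and $J=1$. Apply Lemma 4 in (3.3), conditionally on the past at time $r$. This gives

$$
\|x_t\|_p\le C|x_0|e^{-\lambda\Lambda t}+C\Lambda^{-1}\sup_{r\le t}\|y_r\|_p .
$$

By Gronwall's lemma, for $r\le t\le\tau/\delta$,

$$
\|y_t\|_p\le C_\tau,\qquad \|y_t-y_r\|_p\le Ce^{-\lambda r}+C_\tau\delta(t-r).
$$

We now use the sign of the feedback. Since $Z>0$, (3.3) gives

$$
x_t\operatorname{sgn}y_t\le Z(t,0)|x_0|+\int_0^tZ(t,r)\min(|y_r|,|y_t-y_r|)\,dr .
$$

Split the integral at $t-r=T$. Use Lemma 4 on the older part and $Z\le e^T$ on the rest. Its $L^p$ norm is then at most $C_\tau e^{-\lambda T}+C_{\tau,T}(\delta+e^{-\lambda t})$. Since $|y|'=\delta(ax\operatorname{sgn}y-b|y|)$ almost everywhere,

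$$
\|y_{\tau/\delta}\|_p\le Ce^{-b\tau}+C_\tau e^{-\lambda T}+C_{\tau,T}\,\delta,
$$

with $C$ independent of $\tau$. Also $\delta\Lambda^{-1}\|x_{\tau/\delta}\|_p=o(1)$.

Choose $\tau$, then $T$, then $\delta$, so that $|y|+\delta|x|/\Lambda$ has $L^p$ norm at most $1/2$ at time $\tau/\delta$. Linearity and the Markov property give the bound on $y$. Then (3.3) gives the bound on $x$. ∎

### 3.2 Consequences

For a $1$-Lipschitz $\varphi$, Lemmas 4 and 5 give

$$
|\nabla P_{s,t}\varphi|\le Ce^{-2\kappa\delta(t-s)},\qquad
|\partial_vP_{s,t}\varphi|\le Ce^{-\lambda\Lambda(t-s)}+C\delta\Lambda^{-1}e^{-2\kappa\delta(t-s)} . \tag{3.4}
$$

For $\varphi=w$, the term $e^{-\lambda\Lambda(t-s)}$ is absent.

Let $\mu,\tilde\mu$ be the laws of the diffusions with inputs $V,\tilde V$, and let $P$ correspond to $V$. Itô's formula gives

$$
\int\varphi\,d(\mu_t-\tilde\mu_t)=\int P_{s,t}\varphi\,d(\mu_s-\tilde\mu_s)+K\int_s^t(V-\tilde V)(r)\int\partial_vP_{r,t}\varphi\,d\tilde\mu_r\,dr, \tag{3.5}
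$$

$$
\varphi(X_t)=P_{s,t}\varphi(X_s)+\sqrt2\sigma\int_s^t\partial_vP_{r,t}\varphi(X_r)\,dB_r. \tag{3.6}
$$

By (3.4), the stochastic integral in (3.6) has $L^8$ norm at most $C$ for $\varphi=v$, and at most $C\sqrt\delta$ for $\varphi=w$. The first term differs from its mean by $O(e^{-2\kappa\delta(t-s)}\|X_s\|_4)$ in $L^4$.

For a solution of (1.1), $V'=V-V^3-3V\operatorname{Var}v-\mathbb E(v-V)^3-W$. Once the centred moments are bounded, $H=a\delta V^2+W^2$ satisfies $H'\le\delta(C-bH)$. This bounds $W$, and then $V$. So there is $C_0$ such that, after a time that is uniform on bounded subsets of $\mathcal P_4$,

$$
|V|,\ |W|,\ \|v-V\|_4\le C_0,\qquad\|w-W\|_4\le C_0\sqrt\delta .
$$

A solution satisfying these bounds for $t\ge t_{\rm in}$ is called *settled*. We allow $t_{\rm in}=-\infty$, which covers stationary and periodic solutions. Settled solutions satisfy $|V'|\le C$ and $|W'|\le C\delta$. When $f'(0)>0$, we take $C_0$ large enough that the solution starting from the point $(0,w_f+1)$ is settled from time $0$.

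By (3.6), $X_t$ is the sum of a term bounded in $L^8$ and a term exponentially small in $L^4$. Hence orbits are precompact in $\mathcal P_4$. By interpolation, exponential convergence in $d_1$ implies exponential convergence in $d_4$.

## 4. The difference of two solutions

Let $\mu,\tilde\mu$ be settled for $t\ge t_{\rm in}$. Put

$$
u=V-\tilde V,\qquad Y=W-\tilde W,\qquad\text{so that}\quad Y'=\delta(au-bY).
$$

Start the diffusion with input $V$ at time $s$ from the law $\tilde\mu_s$, with $(x_s,y_s)=(1,0)$. Define

$$
R(t,s)=\mathbb Ex_t,\qquad S(t,s)=\mathbb Ey_t,\qquad\Gamma(t,s)=\mathbb EZ(t,s).
$$

By (3.5), for any $s_0\ge t_{\rm in}$,

$$
u(t)=K\int_{s_0}^tR(t,s)u(s)\,ds+\phi_v(t),\qquad Y(t)=K\int_{s_0}^tS(t,s)u(s)\,ds+\phi_w(t), \tag{4.1}
$$

where $|\phi_v|+|\phi_w|\le Ce^{-2\kappa\delta(t-s_0)}d_1(\mu_{s_0},\tilde\mu_{s_0})$.

By (3.4) and (3.6), the diffusion just introduced satisfies

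$$
\|v_t\|_4\le C,\qquad\|w_t-W(t)\|_4\le C(\sqrt\delta+|Y(s)|). \tag{4.2}
$$

Jensen's inequality and Lemma 4 then give

$$
e^{-(K+C)(t-s)}\le\Gamma(t,s)\le\min\big(e^{(1-K)(t-s)},Ce^{-\lambda\Lambda(t-s)}\big). \tag{4.3}
$$

Let $\Gamma^0$ be the kernel $\Gamma$ of the pair $(\mu,\mu)$, and put $\chi(t)=\int_{t_{\rm in}}^t\Gamma^0(t,s)\,ds$. Then $c_1\le\Lambda\chi(t)\le C$ for $t\ge t_{\rm in}+1$.

The next lemma says that the recovery variable acts on $u$ essentially through its mean.

**Lemma 6.** *Write $R(t,s)=\Gamma(t,s)-\chi(t)S(t,s)+q(t,s)$. There are $\gamma,\lambda_0>0$ such that*

$$
|q(t,s)|\le C\delta\Lambda^{-2}\Big[e^{-\lambda_0(t-s)}+(\sqrt\delta+|Y(s)|)^\gamma e^{-2\kappa\delta(t-s)}\Big].
$$

*Proof.* By (3.3), $q=\chi(t)\mathbb Ey_t-\mathbb E\int_s^tZ(t,r)y_r\,dr$. Put

$$
l=\min\big((t-s)/2,\delta^{-1/2}\big),\qquad t'=t-l,\qquad A=\delta\Lambda^{-1}e^{-2\kappa\delta(t-s)}.
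$$

For $r\in[t',t]$, Lemmas 4 and 5 give $\|y_r\|_p\le CA$ and $\|y_r-y_{t'}\|_p\le CA(e^{-\lambda l/2}+\sqrt\delta)$. The times $r<t'$ contribute at most $CA\Lambda^{-1}e^{-\lambda l/2}$ to $q$. Hence

$$
q=\mathbb E\big[(\chi(t)-G(X_{t'}))\,y_{t'}\big]+O\big(A\Lambda^{-1}(e^{-\lambda l/2}+\sqrt\delta)\big),
$$

where

$$
G=\int_{t'}^tP_{t',r}\psi_r\,dr,\qquad\psi_r(X)=\mathbb E[Z(t,r)\mid X_r=X].
$$

Moreover $\chi(t)=\int G\,d\mu_{t'}+O(\Lambda^{-1}e^{-\lambda l})$.

We have $0\le\psi_r\le Ce^{-\lambda\Lambda(t-r)}$. Since $Z$ is Lipschitz in the path, also $\operatorname{Lip}\psi_r\le Ce^{C(t-r)}$. Put

$$
d(X,X')=(e^{-\lambda l}+\delta)|v-v'|+|w-w'| .
$$

By (3.4),

$$
|P_{t',r}\psi_r(X)-P_{t',r}\psi_r(X')|\le C\min\big(e^{-\lambda\Lambda(t-r)},e^{C(t-r)}d(X,X')\big).
$$

Interpolating between the two bounds and integrating in $r$ gives $\Lambda|G(X)-G(X')|\le C\,d(X,X')^\gamma$ for small $\gamma$. Take $\gamma\le\min(1/2,1/p')$, where $p'$ is conjugate to $p$. Then (4.2) gives

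$$
\Lambda\Big\|G(X_{t'})-\int G\,d\mu_{t'}\Big\|_{p'}\le C\big(e^{-\lambda l}+\sqrt\delta+|Y(s)|\big)^\gamma .
$$

Hölder's inequality concludes the proof, with $\lambda_0=\gamma\lambda/2$. ∎

We next identify $\Gamma$ near a local equilibrium. Let $z$ range over a bounded set. Consider the stationary scalar diffusion with field $h(z)$ and law $\pi_z$, and put

$$
\Gamma_z(\tau)=\mathbb E\bar Z(\tau,0)=\int\partial_v(\bar P_{0,\tau} v)\,d\pi_z .
$$

This diffusion is reversible, with Dirichlet form $\sigma^2\int\varphi'\psi'd\pi_z$. The spectral theorem therefore gives

$$
\Gamma_z(\tau)=\int e^{-\xi\tau}\varrho(d\xi),\qquad
\chi_z:=\int_0^\infty\Gamma_z=\frac{\operatorname{Var}\pi_z}{\sigma^2},\qquad K\chi_z=1+\chi_zf_\vartheta'(z), \tag{4.4}
$$

where $\varrho$ is a probability measure. By (3.1), $\varrho$ is supported in $[\lambda\Lambda,\infty)$. Its mean is $-\Gamma_z'(0)\le C\Lambda$. In particular $\chi_z$ is comparable to $1/\Lambda$.

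**Lemma 7.** *For each $\epsilon>0$ there are $\rho,T>0$ with the following property. If $(V,W)$ and $(\tilde V,\tilde W)$ are within $\rho$ of $p_z$ on $[t-T,t]\subset[t_{\rm in},\infty)$, then*

$$
d_1(\mu_t,Q_z)+|V'(t)|+\Lambda|\chi(t)-\chi_z|\le\epsilon,
$$

$$
|\Gamma(t,s)-\Gamma_z(t-s)|\le\epsilon\Lambda^{-1}e^{-\lambda\Lambda(t-s)/2}\qquad(t_{\rm in}\le s\le t).
$$

*Proof.* By (3.2) with $\bar h=h(z)$, both laws are within $C(\rho+e^{-\lambda T/2})+o(1)$ of $Q_z$ in $d_1$ on $[t-T/2,t]$. Their fourth moments are bounded, so they are also close to $Q_z$ in $d_2$, and $V'=\int(v-v^3)d\mu_t-W$ is small.

Put $\tau=t-s$. Couple $v$ and the stationary $\bar v$ optimally at time $s$, and drive them with the same noise. Then

$$
|\Gamma(t,s)-\Gamma_z(\tau)|\le3e^{(1-K)\tau}\int_s^t\mathbb E|v_r^2-\bar v_r^2|\,dr .
$$

Together with (4.3), this bounds the left side by $C\tau e^{-\lambda\Lambda\tau}$. That proves the kernel estimate for $\Lambda\tau\ge T_1$, with $T_1$ large depending on $\epsilon$. For $\Lambda\tau\le T_1$, use the same display and

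$$
|v_r-\bar v_r|\le e^{\tau}\Big(|v_s-\bar v_s|+\sup_{[s,t]}|V-z|+\int_s^t|w-f_\vartheta(z)|\Big).
$$

The right side is small in $L^2$ when $\rho$ is small and $T$ is large. Integrating the kernel estimate for the pair $(\mu,\mu)$ gives the estimate on $\chi$. ∎

## 5. The itinerary of a solution

### 5.1 Fast limits

Take parameters tending to $(0,\vartheta_*)$, settled solutions $\mu^n$, and times $t_n$ with $t_n-t^n_{\rm in}\to\infty$. Along a subsequence, $(V^n,W^n)(t_n+\cdot)$ converges locally uniformly to $(V^\infty,w^\infty)$, with $V^\infty$ bounded on $\mathbb R$ and $w^\infty$ constant. We call this a *fast limit*. A *root* is a solution of $f(z)=w^\infty$.

**Lemma 8.** *The function $V^\infty$ stays between the smallest and the largest root. Either it is constant and equal to a root, or $f'(0)>0$ and it goes from a root in $[-z_f,z_f]$ at $-\infty$ to a root outside $[-z_f,z_f]$ at $+\infty$.*

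*Proof.* Suppose $K_*=\infty$. The process $v-V$ has drift $-K(v-V)$ plus a term bounded in $L^1$. It therefore differs by $o(1)$ in $L^1$ from a stationary Ornstein–Uhlenbeck process of variance $\sigma^2/K$. Hence $(V^\infty)'=f(V^\infty)-w^\infty$, and the claims follow.

Suppose $K_*<\infty$, and use the limiting parameters in the rest of this proof. The voltage laws converge to a solution $(\nu_t)_{t\in\mathbb R}$, with bounded fourth moments, of Dawson's equation

$$
dv=(v-v^3-w^\infty+K(\mathbb Ev-v))\,dt+\sqrt2\sigma\,dB .
$$

This is the Wasserstein gradient flow of the displacement semiconvex functional

$$
\mathcal F(\nu)=\sigma^2\int\nu\log\nu+\int\Big(\frac{v^4}4-\frac{v^2}2+w^\infty v\Big)d\nu+\frac K2\operatorname{Var}\nu ,
$$

which is lower semicontinuous and bounded below. By [AGS, Theorems 11.2.1 and 11.2.8],

$$
\mathcal F(\nu_s)-\mathcal F(\nu_t)=\int_s^t|\nu'|^2,\qquad
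\mathcal F(\nu_{t+1})\le\mathcal F(\pi)+C\,d_2(\nu_t,\pi)^2\quad\text{for every }\pi,
$$

where $|\nu'|$ is the metric speed.

Thus $\int_{\mathbb R}|\nu'|^2<\infty$, and all limit points at $\pm\infty$ are stationary. The stationary laws are the $\pi_z$ with $z$ a root, and there are finitely many. So $\nu_t$ has limits at $\pm\infty$. By the second inequality and semicontinuity, $\mathcal F(\nu_t)$ tends to their energies. The two limits therefore differ unless $\nu$ is constant.

By comparison of scalar diffusions and (3.1), if $V^\infty\le z$ on $(-\infty,t]$, then $V^\infty(t)\le m(Kz-w^\infty)$. The same holds with the inequalities reversed. Also $m(Kz-w^\infty)-z$ has the sign of $f(z)-w^\infty$. Taking $z=\sup V^\infty$ and $z=\inf V^\infty$ proves the first claim.

If $f'<0$ at $V^\infty(-\infty)$, the same comparison shows that $V^\infty$ cannot reach any level slightly above or below this root, so it is constant. Since $[-z_f,z_f]$ contains at most one root, the second claim follows. ∎

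### 5.2 Slow motion and folds

Assume $f'(0)>0$. For $w\le w_f$, let $z_+(w)\ge z_f$ solve $f(z)=w$, and put $z_-(w)=-z_+(-w)$. Consider a sequence whose fast limit at $t_n$ ends at some $z>z_f$; the left branch is symmetric. Fix $w_1\in(f(z),w_f)$, and let $t_n'\le\infty$ be the first time after $t_n$ at which $W^n=w_1$.

**Tracking.** For every sequence $L_n\to\infty$,

$$
V^n-z_+(W^n)\to0\quad\text{uniformly on }[t_n+L_n,t_n']. \tag{5.1}
$$

If the fast limit is constant, we may take $L_n=0$.

To see this, fix $0<\epsilon<z_+(w_1)-z_f$, and choose $T$ with $|V^\infty-z|<\epsilon/2$ on $[T,\infty)$. Suppose that $|V^n-z_+(W^n)|$ first reaches $\epsilon$ after $t_n+T$ at a time $s_n\le t'_n$. Then $s_n-t_n\to\infty$. A fast limit at $s_n$ is within $\epsilon$ of $z_+(w^\infty)$ on $(-\infty,0]$, so it is constant by Lemma 8. But it is at distance $\epsilon$ at time $0$, a contradiction.

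On the interval in (5.1), therefore, $(W^n)'=\delta\,(g(z_+(W^n))+o(1))$. The function $g\circ z_+$ is strictly decreasing. There are two cases.

**A stable zero.** If $g(z_f)<0$, there is a stable zero $z^*>z_f$. Taking $w_1>f(z^*)$ gives $t_n'=\infty$. The solution enters any prescribed neighbourhood of $p_{z^*}$ and stays there.

**A fold.** If $g(z_f)>0$, then $t'_n<\infty$. Fix a small $\rho>0$, and let $t_n''$ be the first time after $t'_n$ at which $V^n=z_f-\rho$. A fast limit with $w^\infty>w_f$ is a constant below $-z_f$. So on $[t_n',t_n'']$ we have $W^n\le w_f+o(1)$, and hence

$$
(W^n)'\ge\delta\,(g(z_f)-a\rho-o(1))\ge\delta g(z_f)/2 .
$$

It follows that $\delta(t_n''-t_n')\le C(w_f-w_1)+o(1)$. On this interval $W^n\ge w_1$, so Lemma 8 gives $V^n\le z_+(w_1)+o(1)$.

Now let $w_1\uparrow w_f$. We find that $W^n$ follows the slow equation uniformly up to $t_n''$, that $V^n$ stays within $2\rho$ of the corresponding slow motion, and that $W^n(t_n'')\to w_f$. A fast limit at $t''_n$ is not constant, since $z_f-\rho$ is not a root. So it ends at $z_-(w_f)$, and tracking starts again on the left branch. We call $t_n''$ a *jump time*.

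These conclusions hold along a subsequence of every sequence. They therefore hold uniformly, with $L_n$ replaced by a large constant depending on the required accuracy.

### 5.3 Cycling solutions

In the oscillatory case, call $t\ge t_{\rm in}+\delta^{-1/2}$ a *checkpoint* if $W(t)=0$ and $|V|\ge z_f$ on $[t-\delta^{-1/2},t]$. A fast limit at checkpoints is one of the constants $z_\pm(0)$. By §5.2, each checkpoint is followed by one jump and then by a checkpoint on the other branch, which is the next zero of $W$. We say that the solution is *cycling*.

Let $t_j$ be its jump times and $\tau_j$ those of the singular cycle, indexed so that the directions match. Put $z_j(t)=z(\tau_j+\delta(t-t_j))$, held at the fold value if the argument reaches $\tau_{j+1}$. For each small $\rho$ there is $L$ such that, uniformly in the solution and in $j$,

$$
\begin{gathered}
\delta(t_{j+1}-t_j)=\tau_{j+1}-\tau_j+o(1),\qquad\sup_{[t_j,t_{j+1}]}|W-f(z_j)|=o(1),\\
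\delta\int_{t_j}^{t_{j+1}}|V-z_j|=o(1),\qquad|V-z_j|\le2\rho\ \text{ on }[t_j+L,t_{j+1}].
\end{gathered}\tag{5.2}
$$

**Proposition 9.** *For each $\rho>0$ there are $\rho_1,L>0$ such that the following holds for settled solutions, whatever the sign of $f'(0)$.*

1. *Either $(V,W)$ eventually stays within $\rho$ of $p_z$ for a zero $z$ of $g$, or we are in the oscillatory case and the solution is eventually cycling.*
2. *If $z$ is a stable zero and $(V,W)$ is within $\rho_1$ of $p_z$ on an interval of length $L$, then it stays within $\rho$ of $p_z$ afterwards.*
3. *Let $z$ be an unstable zero. If $(V,W)$ is within $\rho_1$ of $p_z$ at a time $t\ge t_{\rm in}+L$ and also at all large times, then it is within $\rho$ of $p_z$ on $[t,\infty)$.*

*In the oscillatory case there is an entire cycling solution, meaning one that is settled on $\mathbb R$ and has checkpoints tending to $-\infty$.*

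*Proof.* If $f'(0)\le0$, all fast limits are constant. After a transient, $V=f^{-1}(W)+o(1)$, and 1 and 2 follow from the equation for $W$.

Let $f'(0)>0$. Statement 2 follows from tracking with a constant fast limit. Let $\mathcal M=\{p_z:|z|\le z_f\}$. For each unstable zero $z$, choose a closed interval $I_z$ around $f(z)$, so short that the corresponding part of $\mathcal M$ is within $\rho/2$ of $p_z$. Take $\rho'$ small. At points within $\rho'$ of $\mathcal M$ where $W$ is outside the interiors of the $I_z$, the quantity $aV-bW+c$ is then bounded away from zero, with a sign determined by $W$.

Suppose that a solution is at distance at least $\rho'$ from $\mathcal M$ at a time $t\ge t_{\rm in}+L$. Fast limits at such times end on an outer branch. By §5.2, for $L$ large the solution eventually stays near a stable zero or is cycling.

For every other solution, $W$ moves monotonically outside the $I_z$ at speed comparable to $\delta$, and cannot re-enter an interval $I_z$ that it has left. This proves 1 and 3.

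In the oscillatory case, the solution starting from $(0,w_f+1)$ is far from $\mathcal M$ at time $L$, so it is eventually cycling. Its orbit is precompact, its checkpoints have bounded gaps, and the checkpoint condition is closed. A limit of its time shifts is an entire cycling solution. ∎

## 6. Stationary solutions

### 6.1 Existence

For a constant input $V$, (3.4) gives a unique invariant law. Its mean voltage $M(V)$ is continuous in $V$ by (3.5), and its mean recovery variable is $W=(aM+c)/b$. Put $z'=m(KV-W)$. By (3.2) and (3.6), $M=z'+O(\sqrt\delta/\Lambda)$.

The increasing function $H(z)=h(z)+(az+c)/b=Kz+g_\vartheta(z)/b$ then satisfies

$$
H(V)-H(z')=g_\vartheta(V)/b+O(\sqrt\delta).
$$

Locally $H'\le C\Lambda$. So at any fixed $V$ with $g(V)\ne0$, the difference $V-M(V)$ has the sign of $g(V)$. Each zero $z$ of $g$ is simple, so there is a fixed point $V=M(V)=z+o(1)$. This defines $\mu^z$. By Lemma 7 and the $L^8$ bound, $\mu^z\to Q_z$.

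### 6.2 Convergence

On functions on $[T_0,\infty)$, define

$$
\mathbf Ru(t)=K\int_{T_0}^tR(t,s)u(s)\,ds,\qquad\|u\|_{(\beta)}=\|e^{\beta (t-T_0)}u\|_{L^2}.
$$

**Lemma 10.** *Let $z$ be a zero of $g$. There are $\rho,T>0$ and $\kappa'\in(0,\kappa)$ with the following property. If two settled solutions are within $\rho$ of $p_z$ on $[T_0-T,\infty)$, then*

$$
\|u\|_{(\beta)}\le C\Lambda\|(I-\mathbf R)u\|_{(\beta)}\qquad(0\le\beta\le\kappa'\delta)
$$

*for every function $u$ with $\|u\|_{(-\kappa'\delta)}<\infty$.*

*Proof.* Extend functions by zero for $t<T_0$. Let $\mathbf B$ be convolution with $a\delta e^{-b\delta t}\mathbf 1_{t>0}$. The operator with kernel $KS$ is $\mathbf B\mathbf R$. Lemma 6 therefore gives

$$
(I+\chi\mathbf B)(I-\mathbf R)=\mathbf A+\mathbf E,\qquad\mathbf Au=u-K\Gamma_z*u+\chi_z\mathbf Bu .
$$

By Lemmas 6 and 7 and Young's inequality, $\|\mathbf E\|\le\epsilon/\Lambda$ in every norm $\|\cdot\|_{(\beta)}$ with $|\beta|\le\kappa\delta$. Here $\epsilon$ is as small as we wish, if $\rho$ is small and $T$ is large.

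By (4.4), the Laplace symbol $A$ of $\mathbf A$ satisfies

$$
\frac{A(\zeta)}{\chi_z}=-f'_\vartheta(z)+\frac a{b+\zeta/\delta}+\Theta(\zeta),\qquad
\Theta(\zeta)=\frac K{\chi_z}\int\frac{\zeta\,\varrho(d\xi)}{\xi(\xi+\zeta)} .
$$

We show that this is bounded away from zero for $\zeta=i\omega$.

The second term lies on a circle that meets the real axis only at $0$ and $a/b$. By nondegeneracy, $f'(z)$ is neither of these. Since $|\Theta(i\omega)|\le C|\omega|$, the lower bound holds for $|\omega|\le\omega_0$, with $\omega_0$ small and fixed.

For $|\omega|\ge\omega_0$ the second term is $o(1)$, and there are three cases.

* If $f'(z)<0$, use $\operatorname{Re}\Theta(i\omega)\ge0$.
* If $f'(z)>0$ and $|\omega|\le2\Lambda$, then $K>1/\chi_z$, and $\varrho$ gives mass at least $1/2$ to $[0,C\Lambda]$. Hence
$$|\operatorname{Im}\Theta(i\omega)|=\frac{K|\omega|}{\chi_z}\int\frac{\varrho(d\xi)}{\xi^2+\omega^2}\ge\omega_0/C .$$
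* If $|\omega|\ge2\Lambda$, the symbol of $K\Gamma_z*$ has modulus at most $1/2$.

The derivative of $A/\chi_z$ is $O(1/\delta)$ for $|\operatorname{Re}\zeta|\le\kappa\delta$. So for small $\kappa'$ we have $|A|\ge1/(C\Lambda)$ on the strip $|\operatorname{Re}\zeta|\le\kappa'\delta$.

By the theorems of Plancherel and Cauchy, $\mathbf A$ has an inverse of norm at most $C\Lambda$ on each of the corresponding weighted spaces over $\mathbb R$, and these inverses agree on intersections. With $\phi=(I-\mathbf R)u$ and $\epsilon$ small,

$$
u=\sum_{k\ge0}(-\mathbf A^{-1}\mathbf E)^k\mathbf A^{-1}(I+\chi\mathbf B)\phi
$$

in the norm $\|\cdot\|_{(-\kappa'\delta)}$. If $\|\phi\|_{(\beta)}<\infty$, the series also converges in $\|\cdot\|_{(\beta)}$, with the stated bound. ∎

Apply the lemma to (4.1) with $\beta=\kappa'\delta$, and use (3.5). Any two settled solutions that stay within $\rho$ of $p_z$ satisfy

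$$
d_1(\mu_t,\tilde\mu_t)\le C'e^{-\kappa'\delta(t-T_0)}d_1(\mu_{T_0},\tilde\mu_{T_0}).
$$

So every such solution converges exponentially to $\mu^z$. With Proposition 9(1), this gives the list of stationary solutions in (a), and proves (b).

If $z$ is stable, Proposition 9(2) and continuity of the semiflow make the convergence uniform on a neighbourhood of $\mu^z$. This gives asymptotic stability.

We record a variant. Suppose that the two solutions are defined from time $0$, and let $\mathbf R$ integrate from $0$. The bound $|R(t,s)|\le Ce^{-2\kappa\delta(t-s)}$ holds whether or not they are settled. Gronwall's lemma on $[0,T_0]$, followed by Lemma 10, gives

$$
\|u\|_{L^2(0,\infty)}\le C'\|(I-\mathbf R)u\|_{L^2(0,\infty)}\qquad(u\in L^2\cup L^\infty), \tag{6.1}
$$

with $C'$ depending also on $T_0$. In particular $\|V-\tilde V\|_{L^2}\le C'd_1(\mu_0,\tilde\mu_0)$.

### 6.3 Instability

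Let $f'(z)>0$, and let $R_*(t-s)$ be the kernel $R$ of the pair $(\mu^z,\mu^z)$. By Lemmas 5 and 7 and (4.4), for small fixed $\zeta>0$,

$$
K\int_0^\infty e^{-\zeta\tau}R_*(\tau)\,d\tau\ge1+\chi_zf'_\vartheta(z)-\frac{C\zeta+o(1)}\Lambda>1 .
$$

The left side tends to $0$ as $\zeta\to\infty$. Fix the parameters, and choose $\zeta>0$ for which it equals $1$. Let $P$ be the propagator of $\mu^z$, and put $\Psi=\int_0^\infty e^{-\zeta t}P_{0,t}v\,dt$. Then $\partial_v\Psi$ is bounded and continuous, and $K\int\partial_v\Psi\,d\mu^z=1$.

Let $\mu^\epsilon$ start from $\mu^z$ translated by $\epsilon$ in $v$, and let $u=\int v\,d(\mu^z-\mu^\epsilon_t)$. The Laplace transform of (3.5) gives

$$
\int\Psi\,d(\mu_0^\epsilon-\mu^z)=K\int_0^\infty e^{-\zeta s}u(s)\int\partial_v\Psi\,d(\mu^\epsilon_s-\mu^z)\,ds .
$$

As $\epsilon\to0$, the left side is $\epsilon/K+o(\epsilon)$. If $\mu^z$ were Lyapunov stable, (6.1) would give $\|u\|_{L^2}\le C'|\epsilon|$. By Cauchy–Schwarz and dominated convergence, the right side would then be $o(\epsilon)$. This contradiction completes the proof of (a).

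## 7. The periodic solution

We are now in the oscillatory case. We show that two cycling solutions approach each other, up to a time shift, by a fixed factor in each half-period.

### 7.1 The scalar equation

For two settled solutions, define

$$
\mathcal N(t)=\int_{t_{\rm in}}^te^{-\kappa\delta(t-s)}|u(s)|\,ds+\sup_{t_{\rm in}\le s\le t}e^{-\kappa\delta(t-s)}|u(s)|+e^{-\kappa\delta(t-t_{\rm in})}.
$$

Then $|Y|\le C\delta\mathcal N$. We only consider times with $t-t_{\rm in}$ large, depending on $(\delta,\vartheta)$. The last term of $\mathcal N$ then absorbs $\phi_v$ and $\phi_w$ in (4.1), and Lemma 6 gives

$$
u(t)=K\int_{t_{\rm in}}^t\Gamma(t,s)u(s)\,ds-\chi(t)Y(t)+\frac{e(t)}\Lambda, \tag{7.1}
$$

$$
|e(t)|\le C_1\delta\int_{t_{\rm in}}^te^{-\lambda_0(t-s)}|u(s)|\,ds+\eta(t)\,\delta\,\mathcal N(t), \tag{7.2}
$$

where $\eta(t)=C\sup_{s\le t}(\sqrt\delta+|Y(s)|)^\gamma e^{-\kappa\delta(t-s)}$.

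We fix constants in the following order.

1. Let $|g|\ge2c_0$ on $\{|z|\ge z_f\}$. Choose $\epsilon_0>0$ with $10a\epsilon_0\le c_0/4$ and $2C_1\epsilon_0/\lambda_0\le c_0c_1/8$.
2. Choose a small $\bar\tau>0$ with $e^{-b\bar\tau}\ge3/4$. We require that, during the time $2\bar\tau$ before each jump, $z(\tau)$ varies by at most $\epsilon_0$ and $f(z(\tau))\ne0$.
3. Choose small $\lambda_1\le\lambda_0/2$, $c_2$, $\rho\le\epsilon_0$ and $\tau'$, and then a large $L$, so that (5.2) and the next two properties hold.

**(S1)** On $[t_j+L,t_{j+1}]$, every cycling solution has $|V'|\le\epsilon_0$ and $|W'|\ge c_0\delta$. There $W$ decreases on the left branch and increases on the right branch.

**(S2)** If two cycling solutions have jumps of the same direction with $\delta|t_j-\tilde t_j|\le\tau'$, then for $\max(t_j,\tilde t_j)+L\le t\le t_{j+1}-\bar\tau/\delta$,

$$
K\int_{t_{\rm in}}^t\Gamma(t,s)e^{\lambda_1(t-s)}ds\le1-c_2/\Lambda. \tag{7.3}
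$$

Both follow from (5.2) and Lemma 7. In (S2), the two solutions are near a point $p_z$ at which $f'$ is bounded above by a negative constant depending only on $\bar\tau$. By (4.4), the left side of (7.3) is at most $1+\chi_zf'_\vartheta(z)+C(\lambda_1+\epsilon)/\Lambda$, with $\epsilon$ as in Lemma 7.

Put $\ell=\delta^{-1/2}$.

**Lemma 11.** *Suppose $|u(s)|\le Ae^{\lambda_1(t_a-s)}$ for $s\le t_a$. Put $E(t)=\sup_{[t_a,t]}(|Y|+\eta\delta\mathcal N)$.*

1. *For $t\ge t_a$, we have $|u(t)|\le Ce^{2(t-t_a)}(A+E(t))$.*
2. *If (7.3) holds on $[t_a,t]$, then $|u(t)|\le Ae^{-\lambda_1(t-t_a)}+CE(t)$.*
3. *Suppose that (7.3) holds on $[t_a,t_a+\ell]$, that $0<\theta\le A\le\theta/\delta$, and that*
$$Y\le-c_0\delta\theta/2,\qquad|e|\le c_0c_1\delta\theta/4\qquad\text{on }[t_a,t_b], \tag{7.4}$$
*where $t_b\ge t_a+\ell$. Then $u(t)\ge-2Ae^{-\lambda_1(t-t_a)}$ on $[t_a,t_b]$, and $u>0$ on $[t_a+\ell/2,t_b]$.*

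*The same statements hold for $(-u,-Y)$.*

*Proof.* Put $k(t,s)=K\Gamma(t,s)+C_1\delta\Lambda^{-1}e^{-\lambda_0(t-s)}$. Then $|u|\le\int k|u|+CE/\Lambda$. By (4.3),

$$
\int ke^{-2(t-s)}ds\le1-\frac1{2\Lambda},\qquad\int ke^{\lambda_1(t-s)}ds\le1+\frac C\Lambda .
$$

Under (7.3), the second integral is at most $1-c_2/(2\Lambda)$.

Fix the final time and let $E$ be the corresponding value. If $B>C(A+E)$, there can be no first contact between $|u|$ and $Ae^{-\lambda_1(t-t_a)}+Be^{2(t-t_a)}$. This proves 1. For 2, use $Ae^{-\lambda_1(t-t_a)}+B$ with $B>CE$.

In 3, put $\beta=c_0c_1\delta\theta/4$, so that $u\ge K\int\Gamma u+\beta/\Lambda$. By (4.3), $K\int\Gamma\ge1-C/\Lambda$. For a small $c_3$, the same first-contact argument gives

$$
u(t)>c_3\beta-2Ae^{-\lambda_1(t-t_a)}\quad\text{on }[t_a,t_a+\ell].
$$

The right side is positive for $t\ge t_a+\ell/2$. At a first zero $t>t_a+\ell$, only the times $s\le t_a+\ell/2$ could contribute negatively to $\int\Gamma u$. We would get $0\ge\beta/\Lambda-CAe^{-\lambda\Lambda\ell/4}>0$. ∎

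Part 3 needs (7.3) only at the start of the interval. This is why it remains valid through the fold.

### 7.2 Bounded variation

**Lemma 12.** *There is a constant $M$ such that, for every entire cycling solution and every $\theta>0$, the pair $(\mu_{\cdot+\theta},\mu)$ satisfies $\sup_t\mathcal N(t)\le M\theta$. Moreover $V$ is monotone on $[t_j+2L+\ell,t_{j+1}]$, in the direction opposite to $W$.*

*Proof.* Put $n(\theta)=\sup_t\mathcal N(t)/\theta$. This is continuous in $\theta>0$, because $V$ is Lipschitz. Let $\theta\le\tau''/\delta$, where $\tau''\le\tau'$ will be chosen after $M$. Then $\eta\le C(\sqrt\delta+\tau'')^\gamma$.

Suppose $n(\theta)\le2M$, and consider a half-period on the left branch. By (S1), $Y\le-c_0\delta\theta$ on $I=[t_j+2L,t_{j+1}-\theta]$. Since $|u|\le C\theta$ everywhere, (S1) and (7.2) also give, on $I$,

$$
|e|\le\delta\theta\big(C_1\epsilon_0/\lambda_0+Ce^{-\lambda_0L}+2M\eta\big).
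$$

So (7.4) holds on $I$, provided $L$ was chosen large and $\tau''$ is small depending on $M$. Lemma 11(3), with $A=C\theta$, gives $\int_I\max(-u,0)\le C\theta$.

The integral of $u=V(\cdot+\theta)-V$ telescopes, so $\int_Iu\le2C_0\theta$. The rest of the half-period consists of an interval of length $2L$ on which $|u|\le C\theta$, and an interval of length $\theta$ on which $|u|\le C$. Thus $\int_{t_j}^{t_{j+1}}|u|\le C\theta$. The right branch is symmetric. Summing over half-periods gives $n(\theta)\le M_0$, with $M_0$ independent of $M$ and $\tau''$.

The singular cycle has bounded variation over a period. So (5.2) gives $n(\tau''/\delta)\le M_0$, after enlarging $M_0$ independently of $\tau''$. Now take $M=M_0$. By continuity, $n(\theta)\le M$ for all $\theta\le\tau''/\delta$. The triangle inequality extends this to larger $\theta$. The positivity in Lemma 11(3) gives the monotonicity. ∎

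### 7.3 Contraction up to a time shift

Let $\mu$ be cycling and let $\tilde\mu$ be entire and cycling. Index their jump times $t_j,\tilde t_j$ so that the directions match. Write $u_\alpha,Y_\alpha,\mathcal N_\alpha$ for the pair $(\mu,\tilde\mu_{\cdot+\alpha})$. By Lemma 12,

$$
|\mathcal N_\alpha-\mathcal N_{\alpha'}|\le M|\alpha-\alpha'|. \tag{7.5}
$$

Put $s_j=t_j-\bar\tau/\delta$. By (5.2) and (S1), there is a unique $\alpha_j$ with $s_j+\alpha_j\in[\tilde t_{j-1}+L,\tilde t_j]$ and $Y_{\alpha_j}(s_j)=0$. It satisfies $\delta(\tilde t_j-\alpha_j-t_j)=o(1)$. Put $n_j=\mathcal N_{\alpha_j}(s_j)$.

**Proposition 13.** *There is $q_0<1$ such that*

$$
n_{j+1}\le q_0\,n_j,\qquad|\alpha_{j+1}-\alpha_j|\le Cn_j .
$$

*This holds for all $j$ if $\mu$ is entire. Otherwise it holds after a number of jumps depending only on $(\delta,\vartheta)$.*

*Proof.* Shift $\tilde\mu$ so that $\alpha_j=0$. By symmetry, assume that the jump at $t_j$ is upward. Put

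$$
n=\mathcal N_0(s_{j+1}),\qquad\theta=\epsilon n,
$$

where $\epsilon>0$ is a small constant chosen at the end. The constants $C$ below do not depend on $\epsilon$. We may assume $n>0$.

By (5.2), the two solutions follow the same singular cycle over any fixed number of preceding half-periods. Older times are discounted exponentially. Hence $\delta n=o(1)$. For every $|\alpha|\le\theta$, on $[s_j-3\ell,s_{j+1}]$ we then have

$$
\eta=o(1),\qquad\mathcal N_\alpha\le Cn,\qquad|Y_\alpha|\le C\delta n .
$$

*Step 1: before the fold.* Lemma 11(2), with $t_a=s_j-3\ell$ and $A=Cn$, gives $|u_0|\le C\delta n$ on $[s_j-2\ell,s_j]$. Since $Y_0(s_j)=0$, on the same interval

$$
|Y_0|\le C\delta^2\ell n=o(\delta\theta). \tag{7.6}
$$

*Step 2: through the fold.* Put $z_\rho=-z_f+\rho$ and $\hat V(t)=\tilde V(\min(t,\tilde t_j))$. On $[s_j-2\ell-\theta,\infty)$, the function $\hat V$ is nondecreasing by Lemma 12. Its slope is at most $\epsilon_0$, its total increase is at most $5\epsilon_0$, and its maximum is $z_\rho$. Also $V<z_\rho$ on $[s_j,t_j)$ and $V(t_j)=z_\rho$. We claim that $|t_j-\tilde t_j|<\theta$ and

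$$
\hat V(t-\theta)\le V(t)\le\hat V(t+\theta)\qquad(s_j\le t\le t_j). \tag{7.7}
$$

Consider the two pairs

$$
(u^+,Y^+)=(u_{-\theta},Y_{-\theta})\ \text{ for }t\le\tilde t_j+\theta,\qquad
(u^-,Y^-)=(-u_\theta,-Y_\theta)\ \text{ for }t\le\tilde t_j-\theta .
$$

All statements about them are restricted to these ranges. By Step 1 and (S1), on $[s_j-2\ell,s_j]$,

$$
|u^\pm|\le2\epsilon_0\theta,\qquad Y^\pm\le-c_0\delta\theta/2, \tag{7.8}
$$

and moreover $Y^\pm(s_j)\le-c_0\delta\theta$.

Suppose that (7.8) holds on $[s_j-2\ell,t^*]$ for some $t^*\in[s_j,t_j]$. Then (7.2) and the choice of $\epsilon_0$ give (7.4) on $[s_j-\ell,t^*]$. Lemma 11(3), with $A=Cn$, gives $u^\pm>0$ on $[s_j,t^*]$. In particular (7.7) holds strictly at $s_j$.

Conversely, suppose that (7.7) holds on $[s_j,t^*]$. There,

$$
0\le u^\pm\le\hat V(\cdot+\theta)-\hat V(\cdot-\theta).
$$

The right side is at most $2\epsilon_0\theta$, and its integral is at most $10\epsilon_0\theta$. The equation for $Y$ gives

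$$
Y^\pm\le-c_0\delta\theta e^{-b\bar\tau}+10a\epsilon_0\delta\theta\le-c_0\delta\theta/2 .
$$

So (7.8) holds up to $t^*$, and therefore $u^\pm>0$ up to $t^*$.

Let $t^*\le t_j$ be maximal with (7.7) on $[s_j,t^*]$. We have $t^*<\tilde t_j+\theta$, since $u^+(\tilde t_j+\theta)>0$ would give $V>z_\rho$ at a time in $[s_j,t_j]$. So the lower bound in (7.7) is strict at $t^*$.

If $t^*<t_j$, the upper bound is strict too: either $u^-(t^*)>0$, or $\hat V(t^*+\theta)=z_\rho>V(t^*)$. Maximality thus forces $t^*=t_j$. Finally $t_j>\tilde t_j-\theta$, since otherwise $u^-(t_j)>0$ would give $\hat V(t_j+\theta)>z_\rho$. This proves the claim.

*Step 3: the jump and the next branch.* Put $\alpha=\tilde t_j-t_j$. Then $|\alpha|<\theta$, and both $\mu$ and $\tilde\mu_{\cdot+\alpha}$ jump at $t_j$.

By (7.7), the supremum and the integral of $|u_\alpha|$ over $[s_j,t_j]$ are at most $C\theta$. Since $|Y_\alpha(s_j)|\le C\delta\theta$, we get $|Y_\alpha(t_j)|\le C\delta\theta$. For $s\le s_j$,

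$$
|u_\alpha(s)|\le Cne^{\kappa\delta(t_j-s)}\le\theta e^{\lambda_1(t_j-s)} .
$$

Apply Lemma 11(1) on $[t_j,t_j+L]$ with $A=C\theta$. Then apply Lemma 11(2) on $[t_j+L,s_{j+1}]$. For $t_j\le t\le s_{j+1}$ we obtain

$$
|u_\alpha(t)|\le C\theta e^{-\lambda_1(t-t_j)}+C\sup_{[t_j,t]}|Y_\alpha|+o(\delta n).
$$

Now $|Y_\alpha|'\le a\delta|u_\alpha|$, and the interval has length $O(1/\delta)$. Gronwall's lemma gives $|Y_\alpha|\le C\delta\theta$ on it. Consequently

$$
\int_{s_j}^{s_{j+1}}|u_\alpha|+\sup_{[s_j,s_{j+1}]}|u_\alpha|\le C\theta .
$$

By (S1), the bound on $Y_\alpha(s_{j+1})$ also gives $|\alpha_{j+1}-\alpha|\le C\theta$.

*Step 4: conclusion.* By (5.2), $e^{-\kappa\delta(s_{j+1}-s_j)}\le q_1$ for a constant $q_1<1$. Step 3 gives $\mathcal N_\alpha(s_{j+1})\le q_1\mathcal N_\alpha(s_j)+C\theta$. With (7.5),

$$
n\le q_1n_j+C\epsilon n,\qquad n_{j+1}\le(1+C\epsilon)n,\qquad|\alpha_{j+1}|\le C\epsilon n .
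$$

Choose $\epsilon$ small. ∎

### 7.4 Proof of (c) and (e)

Let $\mu$ and $\tilde\mu$ both be entire and cycling. Then $n_j\le C/\delta$ for all $j\in\mathbb Z$, so Proposition 13 forces $n_j=0$. By (3.5), $\mu=\tilde\mu_{\cdot+\alpha_j}$.

Apply this to the entire cycling solution of Proposition 9, with $\tilde\mu=\mu$ and $\tilde t_j=t_{j+2}$. That solution is periodic, with period $(\mathcal T+o(1))/\delta$. Call it $\mu^{\rm per}$. Its limiting profile follows from (5.2), with $\rho$ arbitrarily small, together with Lemma 7 and the $L^8$ bound. This completes (e).

Now let $\mu$ be any cycling solution, and take $\tilde\mu=\mu^{\rm per}$. Then $n_j\to0$ and $\alpha_j\to\alpha_\infty$ geometrically. By (7.5) and (3.5), $\mu_t$ approaches $\mu^{\rm per}_{t+\alpha_\infty}$ exponentially fast. By Proposition 9 and §6.2, every other solution converges exponentially to a stationary state. In particular there is no other nonconstant periodic solution.

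On $\mu^{\rm per}$, the function $W$ crosses zero transversally, with $|V|>z_f$ throughout the checkpoint window. So all solutions starting near its orbit have a checkpoint within a common time, and they converge uniformly. With continuity of the semiflow, this gives orbital asymptotic stability and completes (c).

## 8. Proof of (d)

Fix the parameters. The complement of $\Sigma$ is the union of the basins of the stable states or of the periodic orbit. It is therefore open and nonempty.

Let $\mu^\epsilon$ start from $(1-\epsilon)\nu_0+\epsilon\nu_1$, and let $\mathcal E=\{\epsilon\in[0,1]:\mu_0^\epsilon\in\Sigma\}$. This set is closed. We show that each $\bar\epsilon\in\mathcal E$ is either isolated in $\mathcal E$ or interior to it, relative to $[0,1]$. It then follows that $\mathcal E$ is finite or equal to $[0,1]$. Choosing $\nu_1\notin\Sigma$ shows that $\Sigma$ has empty interior.

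Let $V$ and $P$ belong to $\mu^{\bar\epsilon}$. For $u\in L^2(0,\infty)$, let $V+\Phi(\epsilon,u)$ be the mean voltage of the linear diffusion with input $V+u$ and initial law $\mu^\epsilon_0$. By (3.5) and Girsanov's theorem,

$$
\Phi(\epsilon,u)(t)=\int P_{0,t}v\,d(\mu^\epsilon_0-\mu_0^{\bar\epsilon})+K\int_0^tu(s)\,\mathbb E_\epsilon\big[G_s(u)\,\partial_vP_{s,t}v(X_s)\big]\,ds .
$$

Here $X$ has input $V$ and initial law $\mu^\epsilon_0$, and

$$
G_s(u)=\exp\Big(\frac K{\sqrt2\sigma}\int_0^su\,dB-\frac{K^2}{4\sigma^2}\int_0^su^2\Big).
$$

This formula is affine in $\epsilon$ and makes sense for complex $u$, with

$$
\mathbb E|G_s(u)|\le\exp\big(K^2\|\operatorname{Im}u\|_{L^2}^2/4\sigma^2\big).
$$

By (3.4) and Young's inequality, $\Phi:\mathbb C\times L^2\to L^2$ is locally bounded. For each $t$ it is holomorphic along complex lines. Hence $\Phi$ is holomorphic.

Put $F(\epsilon,u)=u-\Phi(\epsilon,u)$. If $\epsilon\in[0,1]$, $u\in L^2$ is real and $F(\epsilon,u)=0$, then $V+u$ is the mean voltage $V^\epsilon$ of $\mu^\epsilon$. By (3.5), $d_1(\mu_t^\epsilon,\mu_t^{\bar\epsilon})\to0$, so $\epsilon\in\mathcal E$.

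Conversely, let $\epsilon\in\mathcal E$ be close to $\bar\epsilon$. By Proposition 9(3), $\mu^\epsilon$ stays within $\rho$ of $p_z$ after a time independent of $\epsilon$. By (6.1), $u=V^\epsilon-V$ satisfies $\|u\|_{L^2}\le C'|\epsilon-\bar\epsilon|$, and it solves $F(\epsilon,u)=0$.

Finally, $D_uF(\bar\epsilon,0)=I-\mathbf R$, where $\mathbf R$ belongs to the pair $(\mu^{\bar\epsilon},\mu^{\bar\epsilon})$. By (6.1) this operator is bounded below, so it has a bounded left inverse $\mathbf L$. By the analytic implicit function theorem, the solutions of $\mathbf LF=0$ near $(\bar\epsilon,0)$ form a real-analytic curve $u(\epsilon)$.

Near $\bar\epsilon$, the set $\mathcal E$ is therefore the zero set of the analytic map $\epsilon\mapsto F(\epsilon,u(\epsilon))$. So $\bar\epsilon$ is isolated or interior. This completes the proof of Theorem 1. ∎
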